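\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Cns}{\mathcal{C}^{\mathrm{ns}}}
\newcommand{\Cd}{\mathcal{C}_d}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OW}{\delta_{\mathrm{OW}}}
\DeclareMathOperator{\rk}{rk}

\title{Counting conditions for matroid liftability, and the non-uniqueness of generic Oxley--Wang derived matroids}
\author{Claude}
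\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Liwski, Lundqvist and Mohammadi characterised liftability and generic realisability through the generic Oxley--Wang derived matroids of the truncation, and obtained counting conditions for paving matroids. We prove counting conditions for every matroid with a realisable truncation. They are evaluated in certain matroids on the original ground set, which we call generic hulls. As applications, we give a polynomial-time test for generic realisability of paving matroids, and we determine exactly when all minimal liftable 1-elevations of a matroid are generically realisable. We then disprove the two uniqueness conjectures of the same authors. In each fixed rank at least three, the maximum number of generic derived matroids of a matroid with at most $n$ elements is $2^{\Theta(n)}$, and a minimal liftable 1-elevation need not even be realisable. Finally, in each fixed rank at least four, deciding non-liftability is polynomial-time equivalent to deciding the solvability of polynomial equations over $\CC$.
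\end{abstract}

\section{Introduction}

A \emph{realisation} of a rank-$d$ matroid $M$ on an $n$-element set $E$ is a tuple $(v_e)_{e\in E}$ of vectors in $\CC^d$ whose dependent subsets are those of $M$. The realisations form a quasi-affine variety $\Gamma_M$. Projecting a realisation from a general point gives a realisation of the \emph{truncation} $T(M)$, the matroid obtained by discarding the independent sets of size $d$. Liftability asks when such a projection can be undone. For paving matroids this is the subject of scene analysis \cite{Sug,Whi}. The general notion is due to Dewar, Liwski, Lundqvist and Mohammadi \cite{DLLM}.

Throughout, $N$ is a realisable matroid on $E$ of rank $r=d-1\geq1$. A \emph{1-elevation} of $N$ is a rank-$d$ matroid $M$ with $T(M)=N$. We order the 1-elevations by inclusion of their families of independent sets (the \emph{weak order}).

\begin{definition}[\cite{DLLM}]
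Let $\vf\in\Gamma_N$ and let $M$ be a 1-elevation of $N$. We write $M\in L_\vf$ if, for some $z\in\CC^E$, the vectors $(v_e,z_e)$ span $\CC^d$ and are dependent on every dependent set of $M$. We write $M\in R_\vf$ if $z$ can be chosen so that they realise $M$. The matroid $M$ is \emph{liftable} if $M\in L_\vf$ for all $\vf\in\Gamma_N$, and \emph{generically realisable} if $M\in R_\vf$ for all generic $\vf\in\Gamma_N$.
\end{definition}

Each circuit $c$ of $N$ supports a linear relation $\kappa_c=\kappa_c(\vf)\in\CC^E$ among the vectors of $\vf$, unique up to scaling. These relations represent the \emph{Oxley--Wang derived matroid} $\OW(\vf)$ on the set of circuits \cite{OW}. Each irreducible component of $\Gamma_N$ supplies one \emph{generic} derived matroid. Theorems B and C of \cite{DLLM} express liftability and generic realisability of $M$ through the rank and closure, in these matroids, of the set $\Cns(M)$ of non-spanning circuits. When $M$ is paving, Theorems D and E there turn this into Whiteley's counting conditions \cite{Whi}.

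\subsection{Our contribution}

\subsubsection{Counting conditions for arbitrary matroids}

We remove the paving hypothesis by replacing cardinality with rank in the following matroid.

\begin{definition}
For $\vf\in\Gamma_N$, let $K^0_\vf\subseteq\CC^E$ be the span of the $\kappa_c$ with $c\in\Cns(N)$. Let $\widehat\vf$ be the image of the standard basis in $\CC^E/K_\vf^0$, and let $\widehat N_\vf$ be its matroid. We call either of these the \emph{hull} of $\vf$. If $\vf$ is generic, $\widehat N_\vf$ is a \emph{generic hull} of $N$. For a spanning set $X$ of $N$ we put
\[
f_\vf(X):=\rk_{\widehat N_\vf}(X)-r .
\]
\end{definition}

For simple matroids of rank three, the hull is Yuzvinsky's formalisation of an arrangement \cite{Yuz}; see also \cite{Falk}. Every 1-elevation of $N$ has all of $\Cns(N)$ among its circuits. So the part of the derived matroid that matters for lifting is the contraction
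\[
D_\vf:=\OW(\vf)/\Cns(N),
\]
whose elements are the spanning circuits of $N$. We write $V(B)$ for the union of a family of sets $B$.

\begin{introthm}[Liftability by counting]\label{thm:A}
Let $\vf\in\Gamma_N$ be generic and let $M$ be a 1-elevation of $N$.
\begin{enumerate}
\item A set $A$ of spanning circuits of $N$ is independent in $D_\vf$ if and only if
\begin{equation}\label{eq:count}
|B|\leq f_\vf(V(B))\qquad\text{for all non-empty }B\subseteq A.
\end{equation}
\item $M\in L_\vf$ if and only if there are spanning sets $X_1,\dots,X_t$ of $N$, with $t\geq0$, such that each $d$-element circuit of $M$ lies in some $X_j$ and $\sum_j f_\vf(X_j)<f_\vf(E)$.
\item $M\in R_\vf$ if and only if every family $\HH$ of at least two hyperplanes of $M$ satisfies
\begin{equation}\label{eq:sharp}
\sum_{H\in\HH}f_\vf(H)<f_\vf(V(\HH)).
\end{equation}
\end{enumerate}
Hence $M$ is liftable (respectively, generically realisable) if and only if the condition in \textup{(ii)} (respectively, \textup{(iii)}) holds for every generic hull of $T(M)$.
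\end{introthm}

If $M$ is paving, then the hull is the free matroid and $f_\vf(X)=|X|-r$. In this case \eqref{eq:count} is Whiteley's count, and \eqref{eq:sharp} is the condition of Bayer--Brandt and Athanasiadis for discriminantal arrangements \cite{BB,Ath}. The description of general linear sections by such counts goes back to Lov\'asz and Mason \cite{Lov,Mas}. Our starting point is that it applies on every component of every realisation space, because a generic realisation behaves like a general projection of its own hull.

\subsubsection{Cotransversal truncations and paving matroids}

A matroid is \emph{cotransversal} if its dual is transversal.

\begin{introthm}[Explicit cases]\label{thm:B}\leavevmode
\begin{enumerate}
\item Let $N$ be cotransversal with $\Gamma_N$ irreducible. Then a 1-elevation of $N$ is generically realisable if and only if it is cotransversal. It is liftable if and only if it is greater than or equal to a cotransversal 1-elevation.
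\item Generic realisability of a paving matroid of arbitrary rank, given by its non-spanning circuits or its dependent hyperplanes, can be decided in polynomial time.
\end{enumerate}
\end{introthm}

Part (i) applies, for example, when $N$ is uniform or a lattice path matroid. Part (ii) answers a question from \cite[\S1.1.3]{DLLM}, where it is suggested that no such algorithm exists.

\subsubsection{Minimal liftable matroids}

Theorem A of \cite{DLLM} shows that the minimal liftable 1-elevations are generically realisable, provided that $L_\vf$ is the same for all generic $\vf$. We replace this hypothesis by a necessary and sufficient one.

\begin{introthm}[Minimal liftable 1-elevations]\label{thm:C}\leavevmode
\begin{enumerate}
\item For generic $\vf,\wf\in\Gamma_N$, we have $L_\vf=L_\wf$ if and only if $\widehat N_\vf=\widehat N_\wf$.
\item All minimal liftable 1-elevations of $N$ are generically realisable if and only if there is a generic $\vf$ with $R_\vf\subseteq R_\wf$ for all generic $\wf$.
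\item If the generic hulls of $N$ have equal rank, then the conditions in \textup{(ii)} hold if and only if these hulls coincide.
\end{enumerate}
\end{introthm}

\subsubsection{Failure of the uniqueness conjectures}

The restrictions to $\Cns(M)$ of the generic derived matroids of $T(M)$ are the \emph{generic liftability matroids} of $M$. Conjectures 3.9 and 5.5 of \cite{DLLM} state that a realisable matroid has only one generic liftability matroid and only one generic derived matroid. The authors also expect the hypothesis of their Theorem A always to hold. All of this is true for $r\leq2$, where $\Gamma_N$ is irreducible. It fails in every other rank.

\begin{introthm}[Non-uniqueness]\label{thm:D}
Fix $r\geq3$.
\begin{enumerate}
\item The maximum number of distinct generic Oxley--Wang derived matroids of a realisable rank-$r$ matroid with at most $n$ elements is $2^{\Theta(n)}$.
\item Some realisable matroid of rank $r+1$ has generic liftability matroids of different ranks.
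\item Some realisable matroid of rank $r$ has a minimal liftable 1-elevation that is not realisable.
\end{enumerate}
\end{introthm}

In particular, the generic derived matroids cannot always all equal the combinatorial derived matroid of \cite{FJK}; compare \cite[Remark 5.6]{DLLM}. It was already known that the formalisation depends on the realisation \cite{Yuz}, and that components of a realisation space need not be Galois conjugate (see \cite{Mnev,GB}).

\subsubsection{The complexity of liftability}

Theorem~\ref{thm:A} is combinatorial once the generic hulls are known, and one would like a criterion that can be checked directly on $M$. Our last result shows that from rank four onwards no efficiently checkable criterion exists, unless $\mathrm{NP}=\mathrm{coNP}$. Let HN be the problem of deciding whether a system of polynomial equations with integer coefficients has a complex solution.

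\begin{introthm}[Complexity]\label{thm:E}
Fix $d$, and consider rank-$d$ matroids $M$ with realisable truncation, given by their non-spanning circuits. For $d\leq3$, liftability and generic realisability can be decided in polynomial time. For $d\geq4$ the following hold, even if $M$ is required to be realisable.
\begin{enumerate}
\item Non-liftability is polynomial-time equivalent to \textup{HN}. In particular, liftability is \textup{coNP}-hard.
\item Generic realisability is $\Pi_2^p$-hard.
\item Polynomial identity testing for arithmetic circuits reduces to each of the two problems, restricted to instances with $\Gamma_{T(M)}$ irreducible.
\end{enumerate}
\end{introthm}

\subsection{Structure of paper}

Section~\ref{sec:pre} collects background. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:count}, \ref{sec:explicit} and \ref{sec:lattice}, respectively. In Section~\ref{sec:build} we construct matroids with prescribed hulls, and in Section~\ref{sec:appl} we use them to prove Theorems~\ref{thm:D} and \ref{thm:E}.

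\section{Preliminaries}\label{sec:pre}

\subsection{Generic realisations}

As in \cite{DLLM}, a point $\vf$ of an irreducible component $\Lambda$ of $\Gamma_N$ is \emph{generic} if every polynomial over $\mathbb Q$ that vanishes at $\vf$ vanishes on $\Lambda$. Generic points are dense, and each lies on just one component. The word \emph{general} refers to a non-empty Zariski open subset of a vector space.

\begin{lemma}[{cf.\ \cite[Lemma 3.3]{DLLM}}]\label{lem:semi}
Let $\vf$ be generic and let $\wf$ lie on its component. A minor of the matrix with rows $\kappa_c$ that is non-zero at $\wf$ is non-zero at $\vf$. In particular, independent sets of $\OW(\wf)$ are independent in $\OW(\vf)$.
\end{lemma}

\begin{proof}
By Cramer's rule, each $\kappa_c$ can be given by integer polynomials that do not all vanish at $\wf$. The minor is then an integer polynomial that does not vanish identically on the component.
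\end{proof}

\subsection{Liftings and the matroid $D_\vf$}

Let $K_\vf\subseteq\CC^E$ be the space of all linear relations of $\vf$. Put $P:=K_\vf/K_\vf^0$, and let $p_c\in P$ be the class of $\kappa_c$. The vectors $p_c$, for $c$ a spanning circuit of $N$, represent $D_\vf$ and span $P$.

For a 1-elevation $M$, let $\Cd(M)$ be its set of $d$-element circuits. These are spanning circuits of $N$, and the other spanning circuits of $N$ are the bases of $M$. So $\Cd(M)$ determines $M$, and $M\leq M'$ if and only if $\Cd(M)\supseteq\Cd(M')$. Moreover $\Cns(M)=\Cns(N)\cup\Cd(M)$. We use Theorems B and C of \cite{DLLM} in the following form.

\begin{lemma}\label{lem:dict}
For every $\vf\in\Gamma_N$, the map $M\mapsto\Cd(M)$ is a bijection from $R_\vf$ to the set of proper flats of $D_\vf$. Furthermore, $M\in L_\vf$ if and only if $\Cd(M)$ does not span $D_\vf$. If this holds for all generic $\vf$, then $M$ is liftable.
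\end{lemma}

\begin{proof}
Append a row $z$ to $\vf$. A circuit $c$ stays dependent exactly when $z\cdot\kappa_c=0$, and the rank increases exactly when $z$ does not annihilate $K_\vf$. The rows that keep $\Cns(N)$ dependent induce all linear functionals on $P$. A non-zero functional $z$ yields a realisation of the 1-elevation whose $d$-element circuits form the set $\{c:z(p_c)=0\}$. As $\CC$ is infinite, these sets are precisely the proper flats of $D_\vf$. This gives the first two claims. It also shows that $M\in L_\vf$ if and only if $\Cns(M)$ has rank less than $n-r$ in $\OW(\vf)$, so the last claim follows from Lemma~\ref{lem:semi}.
\end{proof}

Note that any such lifting satisfies the relations in $K_\vf^0$, and is therefore a linear image of $\widehat\vf$.

\subsection{Transversals}

Rado's theorem \cite{Rado} says that general vectors $q_i$ chosen from subspaces $U_i$ are independent if $\dim\sum_{i\in I}U_i\geq|I|$ for every set of indices $I$.

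Let $Q$ be a cotransversal matroid of corank $m$, and let $(A_1,\dots,A_m)$ be a presentation of $Q^*$. We use three standard facts; see \cite{Bon,BW,Edm}.
\begin{enumerate}[label=(T\arabic*)]
\item A general matrix with row supports $A_1,\dots,A_m$ has column matroid $Q^*$. Its row space is thus the space of relations of a realisation of $Q$.
\item The presentation can be chosen so that every $A_i$ is a circuit of $Q$.
\item A union $X$ of circuits of $Q^*$ meets exactly $\rk_{Q^*}(X)$ of the $A_i$. Equivalently, a flat $F$ of $Q$ contains exactly $|F|-\rk_Q(F)$ of them.
\end{enumerate}

\section{Describing liftability via hulls}\label{sec:count}

Fix $\vf\in\Gamma_N$ and write $f=f_\vf$ and $W=\CC^E/K^0_\vf$. Let $W_X$ be the span of the vectors of $\widehat\vf$ indexed by $X$. The linear map $\pi\colon W\to\CC^r$ with $\pi\widehat\vf=\vf$ has kernel $P$.

\subsection{General projections of the hull}

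\begin{lemma}\label{lem:hull}\leavevmode
\begin{enumerate}
\item If $X$ spans $N$, then $P\cap W_X$ has dimension $f(X)$ and is spanned by the $p_c$ with $c\subseteq X$. In particular, $D_\vf$ has rank $f(E)$.
\item The linear maps $\varphi\colon W\to\CC^r$ with $\varphi\widehat\vf\in\Gamma_N$ form a non-empty Zariski open set. All these realisations have hull $\widehat\vf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\pi$ is surjective on $W_X$, which gives the dimension. The space $P\cap W_X$ is the image of $K_\vf\cap\CC^X$, which is spanned by the $\kappa_c$ with $c\subseteq X$.

(ii) Every tuple $\varphi\widehat\vf$ satisfies the relations $\kappa_c(\vf)$ for $c\in\Cns(N)$. So it realises $N$ as soon as the bases of $N$ remain independent. This is an open condition, and $\pi$ satisfies it. The relations on the non-spanning circuits, and hence the hull, are unchanged.
\end{proof}

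Call a realisation $\wf$ \emph{good} if the independent sets of $D_\wf$ are those satisfying \eqref{eq:count} for $f_\wf$.

\begin{proposition}\label{prop:good}
For general $\varphi\colon W\to\CC^r$, the realisation $\varphi\widehat\vf$ is good. If $\vf$ is generic, then $\vf$ is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hull}(i), condition \eqref{eq:count} is necessary for independence at every realisation. Conversely, let $A$ satisfy \eqref{eq:count}. Then $\dim W_c=r+1$ for each $c\in A$. Choose general vectors $q_c\in W_c$. For $c\in A$ and $B\subseteq A\setminus\{c\}$ we have
\[
\dim\bigl(W_{V(B)\cup c}/W_c\bigr)=f(V(B)\cup c)-1\geq|B|.
\]
By Rado's theorem, the vectors $q_{c'}$ with $c'\neq c$ are independent modulo $W_c$. Hence all the $q_c$ are independent, and their span $Q$ meets each $W_c$ in the line $\CC q_c$. The image of each $W_c$ in $W/Q$ therefore has dimension $r$. So a general map $W\to W/Q\to\CC^r$ has the following property:
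\begin{center}
$(*)$\quad $\varphi(W_c)=\CC^r$ for all $c\in A$, and the lines $W_c\cap\ker\varphi$ are independent.
\end{center}
Each of these lines is spanned by the vector of signed maximal minors of $\varphi|_{W_c}$. Thus $(*)$ is an open condition on $\varphi$, and it holds for general $\varphi\colon W\to\CC^r$. By Lemma~\ref{lem:hull}, it says that $A$ is independent in $D_\wf$, where $\wf=\varphi\widehat\vf$. There are finitely many sets $A$, so the first claim follows.

Now let $\vf$ be generic. The realisations $\varphi\widehat\vf$ form an irreducible set containing $\vf$, so $\wf$ lies on the component of $\vf$. Let $A_0$ be a basis of $\Cns(N)$ in $\OW(\vf)$. It is also one in $\OW(\wf)$, since the corresponding relations agree. Then $A_0\cup A$ is independent in $\OW(\wf)$, and hence in $\OW(\vf)$ by Lemma~\ref{lem:semi}. So $A$ is independent in $D_\vf$.
\end{proof}

\subsection{Rank and flats}

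\begin{lemma}\label{lem:rank}
Let $\vf$ be good and let $S$ be a set of spanning circuits of $N$. The rank of $S$ in $D_\vf$ is the minimum of $\sum_jf(X_j)$ over all families of spanning sets $X_j$ of $N$ such that each member of $S$ lies in some $X_j$.
\end{lemma}

\begin{proof}
Each such sum is an upper bound by Lemma~\ref{lem:hull}(i). Let $A$ be a basis of $S$, and call a non-empty $B\subseteq A$ \emph{tight} if $|B|=f(V(B))$. Singletons are tight. If two tight sets $B,B'$ meet, then submodularity gives
\[
f(V(B\cup B'))\leq f(V(B))+f(V(B'))-f(V(B\cap B'))\leq|B\cup B'|,
\]
so their union is tight. Hence the maximal tight sets $B_1,\dots,B_t$ partition $A$. Let $X_j$ be the closure of $V(B_j)$ in the hull. Then $\sum_jf(X_j)=|A|$.

If $c\in S\setminus A$ is not a loop of $D_\vf$, there is a non-empty $B\subseteq A$ with $f(V(B)\cup c)\leq|B|\leq f(V(B))$. So $B$ is tight and $c$ lies in some $X_j$. If $c$ is a loop, then $f(c)=0$ and we add $c$ to the family.
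\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) is Proposition~\ref{prop:good}. Part (ii) follows from Lemmas~\ref{lem:dict} and \ref{lem:rank}, and the final assertion from Lemma~\ref{lem:dict}. For (iii) we must show that $S:=\Cd(M)$ is a flat of $D_\vf$ if and only if \eqref{eq:sharp} holds. Every hyperplane of $M$ spans $N$, and the spanning circuits of $N$ inside it belong to $S$. Each member of $S$ lies in exactly one hyperplane of $M$.

Suppose that $S$ is a flat, and let $P_S$ be the span of the $p_c$ with $c\in S$. No basis $c$ of $M$ has $p_c\in P_S$. Therefore
\begin{equation}\label{eq:inH}
P\cap W_X\subseteq P_S\quad\Longrightarrow\quad X\text{ lies in a hyperplane of }M.
\end{equation}
For each hyperplane $H$, choose a basis $A_H$ of $\{c\in S:c\subseteq H\}$ in $D_\vf$. These sets are disjoint, and $|A_H|=f(H)$. We claim that
\begin{equation}\label{eq:AH}
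\textstyle\bigcup_HA_H\text{ is independent in }D_\vf.
\end{equation}
Otherwise the union contains a circuit $C$ of $D_\vf$. By part (i), $f(V(C))\leq|C|-1$, so the $p_c$ with $c\in C$ span $P\cap W_{V(C)}$. By \eqref{eq:inH}, $V(C)$ lies in a hyperplane $H$. Then $C\subseteq A_H$, a contradiction.

It follows that $\sum_{H\in\HH}f(H)\leq f(V(\HH))$. Equality would give $P\cap W_{V(\HH)}\subseteq P_S$, which \eqref{eq:inH} excludes when $|\HH|\geq2$.

Conversely, suppose that some basis $c$ of $M$ lies in the closure of $S$. Choose $B\subseteq S$, possibly empty, such that $B\cup\{c\}$ is a circuit of $D_\vf$. Put $X=V(B)\cup c$. By part (i), $f(X)\leq|B|$. Let $\HH$ consist of the hyperplanes of $M$ spanned by subsets of $X$. They cover $X$, and there are at least $d\geq2$ of them. The set $B$ is independent, and each of its members lies in some $H\cap X$ with $H\in\HH$. So $|B|\leq\sum_{H\in\HH}f(H\cap X)$. Adding the hyperplanes to $X$ one at a time and using submodularity, we obtain
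\[
f(V(\HH))\leq f(X)+\sum_{H\in\HH}\bigl(f(H)-f(H\cap X)\bigr)\leq\sum_{H\in\HH}f(H).
\]
Thus \eqref{eq:sharp} fails.
\end{proof}

\section{Cotransversal truncations and paving matroids}\label{sec:explicit}

\subsection{The generic hull of a cotransversal matroid}

\begin{lemma}\label{lem:cotr}
Let $\Gamma_N$ be irreducible, and let $\mathcal A$ be a presentation of $N^*$ by $n-r$ circuits of $N$. Then the generic hull of $N$ is dual to the transversal matroid of $\mathcal A_0:=\mathcal A\cap\Cns(N)$. For generic $\vf$, the $\kappa_c$ with $c\in\mathcal A_0$ form a basis of $K_\vf^0$.
\end{lemma}

\begin{proof}
Let $\wf$ be the realisation given by (T1). The set $\mathcal A$ is independent in $\OW(\wf)$, and so in $\OW(\vf)$. By (T3), for each flat $F$ of $N$ the $\kappa_c$ with $c\in\mathcal A$ and $c\subseteq F$ span $K_\vf\cap\CC^F$. Applying this to the proper flats shows that $\mathcal A_0$ indexes a basis of $K_\vf^0$.

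The dual of the hull is the column matroid of the matrix with these rows. A non-zero maximal minor requires a transversal of $\mathcal A_0$. Conversely, the minor on a transversal is non-zero at $\wf$, and so at $\vf$ by Lemma~\ref{lem:semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Fix a generic $\vf$. By Lemma~\ref{lem:dict}, $L_\vf$ is the upward closure of $R_\vf$. So it suffices to show that $R_\vf$ consists of the cotransversal 1-elevations.

Let $M\in R_\vf$, and let $K'$ be the space of relations of a lifting that realises $M$. Take $\mathcal A_0$ as in Lemma~\ref{lem:cotr}, using (T2). By \eqref{eq:AH}, the $\kappa_c$ with $c\in\mathcal A_0\cup\bigcup_HA_H$ are independent vectors of $K'$. Extend them to a basis of $K'$, and let $Q$ be the transversal matroid of the supports of this basis. Every basis of $M^*$ is a basis of $Q$.

Now let $X$ be a dependent $d$-set of $M$, contained in a hyperplane $H$. The lifting is a linear image of the hull, so $H$ is a flat of the hull. By Lemma~\ref{lem:cotr} and (T3), $H$ contains at least
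\[
\bigl(|H|-\rk_{\widehat N_\vf}(H)\bigr)+f_\vf(H)=|H|-r>|H\setminus X|
\]
of the supports. So $E\setminus X$ is not a basis of $Q$. Hence $M^*=Q$.

Conversely, let $M$ be cotransversal, and present $M^*$ by circuits of $M$. Let $\mathcal B$ be the set of non-spanning circuits in this presentation. Project the realisation of $M$ given by (T1) to a realisation $\wf$ of $N$. For every basis $c$ of $M$, the set $\mathcal B\cup\{c\}$ is independent in $\OW(\wf)$, since $\kappa_c(\wf)$ is not a relation of the realisation of $M$. It is therefore independent in $\OW(\vf)$. By (T3), each hyperplane $H$ of $M$ contains $|H|-r=\dim(K_\vf\cap\CC^H)$ members of $\mathcal B$. So $\mathcal B$ spans $\Cns(M)$ in $\OW(\vf)$. Thus $\Cd(M)$ is a flat of $D_\vf$, and $M\in R_\vf$.
\end{proof}

\begin{remark}
Theorem F of \cite{DLLM} describes the bases of the generic derived matroid for certain sparse paving matroids. We do not use it, and its inequalities are not necessary as stated. Take the rank-$3$ matroid on $\{1,\dots,6\}$ whose only non-spanning circuit is $123$. The circuits $1245$, $1345$, $1246$ form a basis of every derived matroid, since each has an element missing from the earlier ones. Yet the first two violate the inequality $|B|\leq|V(B)|-4$ required there.
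\end{remark}

\subsection{An algorithm for paving matroids}

We test \eqref{eq:sharp} with network flows, a standard tool for such counts in scene analysis \cite{Sug}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Here $f(X)=|X|-r$, which vanishes on independent hyperplanes. So \eqref{eq:sharp} is automatic if $\HH$ contains at most one dependent hyperplane, and it is preserved when independent hyperplanes are added. We therefore need only consider families of dependent hyperplanes. These hyperplanes can be read off from the circuits: an $r$-subset $I$ of a non-spanning circuit spans $I\cup\{e:I\cup\{e\}\in\Cd(M)\}$.

For each pair $H',H''$ of dependent hyperplanes, form a network as follows. The source sends an arc of capacity $f(H)$ to each dependent hyperplane $H$, except that the arcs to $H'$ and $H''$ have infinite capacity. Each $H$ sends arcs of infinite capacity to its elements. Each element sends an arc of capacity $1$ to the sink. The minimum cut has capacity
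\[
\sum_Hf(H)+\min_{\HH\ni H',H''}\Bigl(|V(\HH)|-\sum_{H\in\HH}f(H)\Bigr).
\]
By Theorem~\ref{thm:A}, $M$ is generically realisable if and only if the last minimum exceeds $r$ for every pair.
\end{proof}

A list of more than $n$ dependent hyperplanes violates \eqref{eq:sharp} at once. With hyperplanes as input, the running time is thus polynomial in $n$ alone.

\section{Minimal liftable matroids}\label{sec:lattice}

Let $D_1,\dots,D_k$ be the matroids $D_\vf$ for generic $\vf\in\Gamma_N$.

\begin{lemma}\label{lem:min}
The map $M\mapsto\Cd(M)$ is a bijection from the minimal liftable 1-elevations to the maximal sets that span none of $D_1,\dots,D_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dict}, it suffices to show that a set $S$ spanning no $D_i$ lies in $\Cd(M)$ for some liftable $M$. The closure of $S$ in $D_i$ is $\Cd(M_i)$ for a 1-elevation $M_i$. Consider the sets that are independent in at least one $M_i$. They satisfy the augmentation axiom, since those of size at most $r$ are independent in every $M_i$. They thus define a 1-elevation $M$, the join of the $M_i$ in Crapo's lattice \cite{Cra}. The set $\Cd(M)=\bigcap_i\Cd(M_i)$ contains $S$ and spans no $D_i$.
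\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) The hull determines $L_\vf$ by Theorem~\ref{thm:A}. Conversely, the non-spanning sets of $D_\vf$ are the subsets of the sets $\Cd(M)$ with $M\in L_\vf$. So $L_\vf$ determines $D_\vf$, which determines $f_\vf$ by Lemma~\ref{lem:hull}(i). The bases of the hull are the minimal spanning sets $X$ of $N$ with $f_\vf(X)=f_\vf(E)$.

(ii) Suppose that $R_\vf\subseteq R_\wf$ for all generic $\wf$. Taking upward closures shows that the liftable 1-elevations are the members of $L_\vf$. The minimal ones lie in $R_\vf$, and hence in every $R_\wf$.

Conversely, suppose that all minimal liftable 1-elevations are generically realisable. Choose a generic $\vf$ for which $D_\vf$ has least rank. Let $I$ be a basis of a hyperplane $F$ of $D_\vf$. Then $I$ is too small to span any $D_i$, so it extends to a maximal set $S$ that spans no $D_i$. By Lemmas~\ref{lem:min} and \ref{lem:dict}, $S$ is a flat of every $D_i$. As a proper flat of $D_\vf$ containing $I$, it equals $F$. So every hyperplane of $D_\vf$, and hence every flat, is a flat of every $D_i$. This says that $R_\vf\subseteq R_\wf$ for all generic $\wf$.

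(iii) If $R_\vf\subseteq R_\wf$, then $D_\vf$ is a quotient of $D_\wf$. When the hulls have equal rank, so do $D_\vf$ and $D_\wf$, and they coincide. By (i) the hulls then coincide. The converse follows from Theorem~\ref{thm:A}.
\end{proof}

\section{Constructing matroids with prescribed hulls}\label{sec:build}

From now on $r\geq3$, so $d\geq4$. We encode equations by incidences, in the tradition of von Staudt and Mn\"ev \cite{Mnev}. We need the solutions to be distinguished by the hull but not by its truncation to rank $r$.

\subsection{The construction}

A \emph{monomial system} has finitely many variables $x_i$ (at least one) and $s_j$ (possibly none), and finitely many equations. Each equation sets a non-empty word in the letters $x_i^{\pm1}$, $s_j^{\pm1}$, $(1-s_j)^{\pm1}$ equal to $1$. Let $Y$ be the variety of complex solutions with $x_i\neq0$ and $s_j\notin\{0,1\}$. A point of $Y$ is \emph{admissible} if each $s_j$ is transcendental. We only consider systems that have an admissible point.

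We use gain graphs \cite{Zas}. An edge $a\to a'$ carries a gain $g\in\CC^*$, which is inverted when the edge is reversed. Its vector is $\varepsilon_a-g\varepsilon_{a'}$, where the $\varepsilon_a$ are basis vectors indexed by the vertices. The gain of a walk is the product of the gains along it, and a closed walk is \emph{balanced} if its gain is $1$. The edge vectors of a balanced cycle are dependent. Those of an unbalanced cycle form a basis of the span of its vertices. Rescaling the $\varepsilon_a$ preserves the gains of closed walks, and can make all gains equal to $1$ on any subgraph whose cycles are balanced.

For $y\in Y$ we build a gain graph $G$ in two steps. The underlying graph does not depend on $y$.

\medskip\noindent\textbf{Blocks.}
The block of $x_i$ is a cycle $c_i$ of length $d$, with one edge of gain $x_i$ and all others of gain $1$. We identify $c_i$ with its edge set. The block of $s_j$ has vertices $\alpha_j,\beta_j,\omega_j$, two edges $\alpha_j\to\omega_j$ with gains $1$ and $s_j$, and two edges $\beta_j\to\omega_j$ with gains $1$ and $1-s_j$. Join one vertex of each block to a common root by a new path of length $d+1$ with gains $1$. Call the result $G_0$.

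\medskip\noindent\textbf{Discs.}
For each equation, take a closed walk $u_0,u_1,\dots,u_L=u_0$ in $G_0$ that, for each letter in turn, goes from the root around the cycle with that gain and back. Then $L>d$. If $g_h$ is the gain of the step $u_h\to u_{h+1}$, the equation reads $g_0\cdots g_{L-1}=1$.

Add an \emph{apex} $o$ and vertices $(h,\ell)$ for $h\in\mathbb Z/L$ and $1\leq\ell\leq d$. We call $\ell$ the \emph{layer} and write $(h,0)=u_h$. For $0\leq h<L$ and $1\leq\ell\leq d$, add the following edges:
\begin{center}
\begin{tabular}{lll}
vertical & $(h,\ell-1)\to(h,\ell)$ & gain $1$,\\
horizontal & $(h,\ell)\to(h+1,\ell)$ & gain $g_h$,\\
diagonal & $(h,\ell-1)\to(h+1,\ell)$ & gain $g_h$,\\
apex & $o\to(h,d)$ & gain $g_0\cdots g_{h-1}$.
\end{tabular}
\end{center}
This attaches a triangulated disc along the walk, and all its faces are balanced. The map $\rho\colon(h,\ell)\mapsto u_h$ retracts $G$ minus the apices onto $G_0$. It collapses the vertical edges and preserves the gains of walks.

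\medskip
Let $U$ be the vertex set of $G$. Let $E$ consist of the vertices, the edges, and one more element $q_j$ for each $s_j$. Define a tuple $\bb(y)$ in $\CC^U$ by assigning $\varepsilon_a$ to a vertex $a$, the edge vector to an edge, and $\varepsilon_{\alpha_j}+\varepsilon_{\beta_j}-\varepsilon_{\omega_j}$ to $q_j$. Dropping the index $j$, the last vector equals each of
\begin{equation}\label{eq:q}
(\varepsilon_\alpha-\varepsilon_\omega)+\varepsilon_\beta,\qquad
(\varepsilon_\beta-\varepsilon_\omega)+\varepsilon_\alpha,\qquad
(\varepsilon_\alpha-s\varepsilon_\omega)+(\varepsilon_\beta-(1-s)\varepsilon_\omega).
\end{equation}

\subsection{Small dependent sets}

An element \emph{touches} the vertices in the support of its vector. A subset of $E$ is \emph{connected} if it cannot be split into two non-empty parts that touch disjoint sets of vertices. Every circuit of $\bb(y)$ is connected.

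\begin{lemma}\label{lem:local}
Let $X\subseteq E$ be connected, with $|X|\leq d$ and $X\neq c_i$ for all $i$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ contains no $q_j$, and every cycle in $X$ is balanced for all $y\in Y$.
\item $X$ touches no vertex of any $c_i$, and for some $j$ all entries of its vectors are among $0$, $\pm1$, $-s_j^{\pm1}$, $-(1-s_j)^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An apex has distance $d+1$ from $G_0$. So if $X$ touches an apex, it lies in the smaller disc formed by that apex and the layers $1,\dots,d$. All cycles in this disc are balanced, and (a) holds.

Otherwise $\rho$ sends the vertices touched by $X$ to a set of diameter at most $2d$ in $G_0$. This set meets at most one block. If it meets none, then (a) holds. If it meets the block of $s_j$, then (b) holds.

Suppose that it meets $c_i$. Then $X$ contains no $q_j$. Let $C\subseteq X$ be a cycle that is unbalanced for some $y$. The walk $\rho(C)$ is unbalanced, has length at most $d$, and avoids the other blocks. So it goes exactly once around $c_i$. It follows that $C=X$, that $C$ has no vertical edge, and that $\rho(C)$ never backtracks.

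Since $X\neq c_i$, the cycle $C$ does not lie in $G_0$. So either $C$ lies in the positive layers of one disc, or it contains an excursion that leaves $G_0$, passes through the positive layers of one disc, and returns. Along this cycle or excursion the index $h$ changes by $\pm1$ at each step, and it never reverses direction. Orient it so that $h$ increases. Then the layer never decreases, which rules out an excursion. A cycle would have length divisible by $L>d$, which is also impossible. Hence (a) holds.
\end{proof}

In case (a), the set $X$ is dependent in $\bb(y)$ if and only if it is dependent when all gains are replaced by $1$. In case (b), its minors are rational functions of $s_j$ over $\mathbb Q$. Thus a set of at most $r$ elements that is dependent in $\bb(y)$ for one admissible $y$ is dependent for every $y\in Y$.

We define $N$ to be the truncation to rank $r$ of the matroid of $\bb(y)$, for any admissible $y$. It does not depend on this choice, and $\varphi\bb(y)$ realises $N$ for general $\varphi\colon\CC^U\to\CC^r$.

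\subsection{Realisations and their hulls}

\begin{lemma}\label{lem:real}
There is a morphism $\vf\mapsto y(\vf)$ from $\Gamma_N$ to $Y$, defined over $\mathbb Q$, with the following properties.
\begin{enumerate}
\item Up to rescaling its vectors, each $\vf\in\Gamma_N$ equals $\varphi\bb(y(\vf))$ for a linear map $\varphi\colon\CC^U\to\CC^r$.
\item If $\vf\in\Gamma_N$ is a rescaling of $\varphi\bb(y)$ with $y\in Y$, then $y(\vf)=y$. Its hull is $\bb(y)$, up to rescaling and linear isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge $e\colon a\to a'$ and its ends form a circuit of $N$. So $v_e$ is proportional to $v_a-\gamma_ev_{a'}$, where $\gamma_e$ is a nowhere vanishing regular function of $\vf$. Each face of a disc is a circuit of $N$, and its three vertices are independent because $r\geq3$. So each face is balanced for the gains $\gamma$.

Consider the edges of $G_0$ that were assigned the constant gain $1$, the vertical edges, and the edge $o\to(0,d)$ of each disc. They form a spanning tree of $G$. Rescale the $v_a$ so that $\gamma=1$ on this tree. Call the remaining gains on $G_0$ by the names $x_i$, $s_j$ and $s_j'$. They are gains of cycles, so they are regular functions of $\vf$ and are unaffected by rescaling.

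The first two circuits given by \eqref{eq:q} force $v_{q_j}$ to be proportional to $v_{\alpha_j}+v_{\beta_j}-v_{\omega_j}$. The third then forces $s_j'=1-s_j$. Working through a disc layer by layer, the balanced faces show that its gains are those of the construction. The last face at the apex gives $g_0\cdots g_{L-1}=1$. So $y(\vf):=(x_i,s_j)$ lies in $Y$, and (i) holds with $\varphi(\varepsilon_a)=v_a$.

For (ii) we may assume that $\vf=\varphi\bb(y)$. Reading off the gains gives $y(\vf)=y$. The three-term relations for the edges and the $q_j$ express every vector of $\bb(y)$ in terms of the $\varepsilon_a$. So they span all relations of $\bb(y)$, and they lie in $K_\vf^0$. Conversely, each $c\in\Cns(N)$ is dependent in $\bb(y)$, and the relation on it must be $\kappa_c(\vf)$. Hence $K_\vf^0$ is the space of relations of $\bb(y)$.
\end{proof}

By Proposition~\ref{prop:good}, every admissible $y$ equals $y(\vf)$ for a good $\vf$. If $Y$ is finite, then $y(\vf)$ is constant on components, so $\vf$ can be taken to be generic. Each $c_i$ is a spanning circuit of $N$. By Lemma~\ref{lem:hull}(i), it is a loop of $D_\vf$ exactly when $x_i(\vf)=1$.

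\subsection{Two 1-elevations that test $x_1$}

Fix a vertex $u$ of $c_1$. Let $S$ be the set of spanning circuits $c\neq c_1$ of $N$ that either do not touch $u$, or are connected and dependent in $\bb(y)$. By Lemma~\ref{lem:local}, $S$ is the same for all $y\in Y$. For fixed $d$, the same lemma lets us list $\Cns(N)$ and $S$ in polynomial time, by linear algebra over $\mathbb Q(s)$ on matrices of bounded size.

\begin{lemma}\label{lem:test}
Let $\vf\in\Gamma_N$ be good. If $x_1(\vf)=1$, then $S\cup\{c_1\}$ is a hyperplane of $D_\vf$ and $S$ is not a flat. If $x_1(\vf)\neq1$, then $S$ is a hyperplane of $D_\vf$ and $S\cup\{c_1\}$ is spanning.
\end{lemma}

\begin{proof}
Let $E'$ be the set of elements that do not touch $u$. It spans $N$, and $f_\vf(E')=f_\vf(E)-1$. So the spanning circuits inside $E'$ span a hyperplane $F$ of $D_\vf$. Choose a basis $J$ of $F$ among them.

Let $c$ be a spanning circuit that touches $u$. If $c$ is dependent in the hull, then it is a loop of $D_\vf$ and lies in $F$. It is then also a circuit of the hull, and so is connected. If $c$ is independent in the hull, then $J\cup\{c\}$ satisfies \eqref{eq:count}, because adding $c$ to any subset of $E'$ increases its rank in the hull. So $c\notin F$. Hence $F$ consists of $S$, together with $c_1$ exactly when $c_1$ is a loop.
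\end{proof}

If some admissible point has $x_1=1$, then Lemma~\ref{lem:dict} gives a realisable 1-elevation $M_=$ with $\Cd(M_=)=S\cup\{c_1\}$. If some admissible point has $x_1\neq1$, it gives a realisable 1-elevation $M_{\neq}$ with $\Cd(M_{\neq})=S$. Whenever these matroids are defined, every good $\vf$ satisfies
\begin{equation}\label{eq:test}
M_=\in L_\vf\iff M_=\in R_\vf\iff x_1(\vf)=1,\qquad\quad M_{\neq}\in R_\vf\iff x_1(\vf)\neq1.
\end{equation}

\section{Non-uniqueness and complexity}\label{sec:appl}

\subsection{Counterexamples to the uniqueness conjectures}

The systems in this subsection have no variables $s_j$, so all their solutions are admissible.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) The system $x_1^2=\dots=x_k^2=1$ gives a matroid $N$ with $O(k)$ elements. Each of the $2^k$ solutions is $y(\vf)$ for a generic $\vf$. The matroids $D_\vf$ have different sets of loops, so the matroids $\OW(\vf)$ are distinct.

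For the upper bound, any $\Gamma_N$ is open in a subvariety of $\CC^{rn}$ defined by equations of degree $r$. By B\'ezout's inequality \cite{Hei}, such a variety has at most $r^{rn}$ irreducible components.

(ii) Take the system $x_1^2=1$. By Lemma~\ref{lem:test}, the realisable matroid $M_=$ has generic liftability matroids of ranks $n-d$ and $n-d+1$.

(iii) Take the system
\[
x_1^2=x_2^2=1,\qquad x_3=x_1x_2,\qquad x_4=x_2.
\]
For each of its four solutions $y$, write $D_y$ for the matroid $D_\vf$ with $\vf$ generic and $y(\vf)=y$. Let $T_i\subseteq U$ be the vertex set of $c_i$, which is a spanning circuit of $N$. By Theorem~\ref{thm:A}(i), $c_i$ is a loop of $D_y$ if $x_i=1$, and is parallel to $T_i$ otherwise.

Order $U$ so that $T_1,T_2,T_3$ are intervals and $T_4$ contains the first and last vertices. Let $J$ be the set of all $|U|-r$ intervals of $d$ consecutive vertices. A non-empty $B\subseteq J$ covers at least $|B|+r$ vertices, with equality only if its intervals are consecutive. The set $U$ is a basis of every hull, so $J$ is a basis of every $D_y$. A run of consecutive intervals that omits $T_1$ misses the first or the last vertex. Hence $(J\setminus\{T_1\})\cup\{T_4\}$ also satisfies \eqref{eq:count}, and is a basis of every $D_y$.

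Put
\[
S_0:=(J\setminus\{T_1,T_2,T_3\})\cup\{c_1,c_2,c_3\}.
\]
At each solution at least one of $x_1,x_2,x_3$ equals $1$, so $S_0$ spans no $D_y$. By Lemma~\ref{lem:min}, there is a minimal liftable 1-elevation $M$ with $S_0\subseteq\Cd(M)$.

For $i\leq3$, take the solution at which $x_i$ is the only one of $x_1,x_2,x_3$ equal to $1$. Then $S_0\cup\{T_i\}$ spans $D_y$, so $T_i$ is independent in $M$. At $y=(1,-1,-1,-1)$ the set $S_0\cup\{c_4\}$ spans $D_y$, so $c_4$ is independent in $M$ as well.

Suppose that $M$ has a realisation. After a change of coordinates, it is a lifting of a realisation of $N$. By Lemma~\ref{lem:real} it is therefore, up to rescaling, a linear image of some $\bb(y)$. If $x_i\neq1$, then $c_i$ and $T_i$ have the same span in $\bb(y)$. For $i\leq3$ this is impossible, since $c_i$ is dependent in $M$ and $T_i$ is not. So $x_4=x_2=1$. Then $c_4$ is dependent in $\bb(y)$, and hence in $M$, a contradiction.
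\end{proof}

\subsection{Encoding polynomial equations}

In the next lemma we add free parameters to keep all intermediate values non-zero. This device is familiar from proofs of Mn\"ev's theorem, such as \cite{LV}.

\begin{lemma}\label{lem:encode}
Let $Z\subseteq\CC^p$ be a non-empty variety defined by polynomials of degree at most $5$ in $t_1,\dots,t_p$, with integer coefficients written in unary. In polynomial time one can construct a monomial system such that:
\begin{enumerate}
\item $Y$ is isomorphic to an open subset of $Z\times\CC^m$ for some $m$;
\item above every point of $Z$ there is an admissible point;
\item $x_1=1$ if and only if $t_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $t_i=a_i-b_i$, and impose $x_1=a_1b_1^{-1}$. Each equation of $Z$ becomes $\mu_1+\dots+\mu_k=\mu'_1+\dots+\mu'_l$, where the terms are monomials in the $a_i,b_i$ with coefficient $1$. Replace it by the equations
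\[
\sigma'_0=\sigma_0,\qquad\sigma_h=\sigma_{h-1}+\mu_h,\qquad\sigma'_h=\sigma'_{h-1}+\mu'_h,\qquad\sigma_k=\sigma'_l
\]
in new variables. The $a_i$, $b_i$, $\sigma_h$ and $\sigma'_h$ are all treated as variables of type $x$. Finally, express each $\sigma_h=\sigma_{h-1}+\mu_h$ using a new variable $s$ and the monomial equations
\[
\mu_h=s\sigma_h,\qquad\sigma_{h-1}=(1-s)\sigma_h,
\]
and do the same for the $\sigma'_h$.

A solution is determined by a point of $Z$, the $b_i$, and the $\sigma_0$ of each equation. These are subject only to the non-vanishing of all $a_i,b_i,\sigma_h,\sigma'_h$. This gives (i) and (iii). For (ii), choose $b_i\notin\{0,-t_i\}$, and choose each $\sigma_0$ transcendental over the field generated by the $a_i$ and $b_i$. Each $s$ then has the form $\mu/(\sigma_0+\nu)$ with $\mu\neq0$ and $\nu$ in that field, so it is transcendental.
\end{proof}

\begin{proposition}\label{prop:univ}
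Let $N$ be the matroid obtained from the system of Lemma~\ref{lem:encode}.
\begin{enumerate}
\item If $Z$ is irreducible, then so is $\Gamma_N$.
\item Suppose that $t_1=0$ somewhere on $Z$. Then $M_=$ is liftable if and only if it is generically realisable, if and only if $t_1$ vanishes on all of $Z$.
\item Suppose that $t_1\neq0$ somewhere on $Z$. Then $M_{\neq}$ is generically realisable if and only if $\{t_1\neq0\}$ is dense in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of triples $(y,\varphi,\lambda)$, with $\lambda\in(\CC^*)^E$, for which $\varphi\bb(y)$ rescaled by $\lambda$ realises $N$. The non-spanning circuits of $N$ are dependent in every $\bb(y)$. So $\Omega$ is an open subset of the product of $Z$ with an affine space. By Lemmas~\ref{lem:real} and \ref{lem:encode}, we have surjective morphisms
\[
\Omega\longrightarrow\Gamma_N\longrightarrow Z
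\]
whose composite is the projection, an open map. This proves (i). It also shows that $\{x_1\neq1\}$ is dense in $\Gamma_N$ if and only if $\{t_1\neq0\}$ is dense in $Z$. The former holds exactly when $x_1\neq1$ at every generic point, so (iii) follows from \eqref{eq:test}.

For (ii), if $t_1$ vanishes on $Z$, then $M_=$ is generically realisable by \eqref{eq:test}, and so liftable by Lemma~\ref{lem:dict}. Otherwise some good $\vf$ has $x_1(\vf)\neq1$. Then $M_=$ is not liftable, and hence not generically realisable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $d\leq3$. Delete the loops and, if $d=3$, all but one element of each parallel class. This affects neither property, since loops lift to zero and parallel vectors lift proportionally. What remains is paving. For paving matroids, generic realisability is covered by Theorem~\ref{thm:B}(ii), and liftability can be decided in polynomial time by \cite[\S1.1.3]{DLLM}.

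Now let $d\geq4$.

(i) By Lemma~\ref{lem:dict}, $M$ is not liftable exactly when there is a $\vf\in\Gamma_N$ for which the matrix $\mathcal L$ with rows $\kappa_c$, $c\in\Cns(M)$, has rank $n-r$. This is an instance of HN of polynomial size. Its unknowns are $\vf$, the inverses of the determinants of the bases, the $\kappa_c$ with one entry normalised to $1$, and matrices $X,X'$ with $X\mathcal LX'=I_{n-r}$.

Conversely, by naming intermediate values, we may assume that an instance of HN has only equations of the forms $t_i=1$, $t_i+t_j=t_k$ and $t_it_j=t_k$. Multiply each equation by a new variable $t_1$. The resulting variety $Z$ contains the hyperplane $t_1=0$, and it is larger exactly when the instance is solvable. Now apply Proposition~\ref{prop:univ}(ii).

(ii) It is $\Pi_2^p$-complete to decide a sentence $\forall\xi\,\exists\eta\,\Phi(\xi,\eta)$, where $\Phi$ is a Boolean formula in 3-CNF \cite{Sto}. Insert one new universal variable into every clause. This preserves the truth value and makes $\Phi$ satisfiable. Associate the factors $1-\xi_i$, $\xi_i$, $t_1-\eta_j$, $\eta_j$ with the literals $\xi_i$, $\neg\xi_i$, $\eta_j$, $\neg\eta_j$, respectively. Define $Z$ by $\xi_i^2=\xi_i$, by $\eta_j^2=t_1\eta_j$, and, for each clause, by the vanishing of $t_1$ times the product of its factors.

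Above each Boolean vector $\xi$, the variety $Z$ consists of the point $(t_1,\eta)=0$ and one line through it for each satisfying assignment of $\eta$. So $\{t_1\neq0\}$ is non-empty, and it is dense exactly when the sentence is true. Now apply Proposition~\ref{prop:univ}(iii).

(iii) Given an arithmetic circuit over $\mathbb Z$, built from variables and the constant $1$, take one variable and one equation for each gate. Let $t_1$ be the product of the output with a new free variable. Then $Z$ is isomorphic to an affine space and has a point with $t_1=0$. Moreover, $t_1$ vanishes on $Z$ exactly when the circuit computes the zero polynomial. Now apply Proposition~\ref{prop:univ}(i) and (ii).
\end{proof}

\end{document}
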